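\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Hom}{Hom}
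\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\divi}{div}

\title{Realizing abelian tropical covers by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Len, Ulirsch, and Zakharov classified the harmonic covers of a tropical curve with a given finite abelian Galois group, and determined which of them come from algebraic curves. We give short proofs of both theorems. The realizability criterion follows by comparing the orders of three finite groups, so that no algebraic cover has to be glued or deformed. The argument works over any prescribed curve with the given tropicalization, and it also gives the number of lifts.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

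Let $\frakA$ be a finite abelian group of order $N$. Over an algebraically closed field in which $N$ is invertible, a smooth projective curve of genus $g$ has exactly $N^{2g}$ \'etale $\frakA$-covers, the disconnected ones included. Suppose that the curve degenerates to a nodal curve, whose dual graph $G$ has first Betti number $b$ and whose components have geometric genera $g(v)$. Then the number of covers factors as
\begin{equation}\label{eq:intro}
N^{2g}=N^{b}\cdot N^{b+2\sum_v g(v)}.
\end{equation}

Both factors have a tropical meaning. A cover of the curve tropicalizes to a \emph{harmonic $\frakA$-cover} of $G$, that is, a graph with an $\frakA$-action whose quotient is $G$. The first factor counts those harmonic covers on which $\frakA$ acts freely. The second counts the possible monodromy data along the components of the nodal curve. We show that~\eqref{eq:intro} forces all of these to occur. This gives a short proof of the realizability theorem of Len, Ulirsch, and Zakharov~\cite{LUZ}.

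\subsection*{Classification by twisting}

The stabilizers of a harmonic $\frakA$-cover of a metric graph $\Ga$ form a family $D$ of subgroups of $\frakA$, called its \emph{dilation datum}. Such a family defines a sheaf $\frakA_D$ on $\Ga$, and the first main result of~\cite{LUZ} reads as follows.

\begin{maintheorem}[Theorem~\ref{thm:classification}]\label{main:A}
For every dilation datum $D$ on a metric graph or tropical curve $\Ga$, the isomorphism classes of harmonic $\frakA$-covers of $\Ga$ with dilation datum $D$ correspond naturally and bijectively to the elements of $H^1(\Ga,\frakA_D)$.
\end{maintheorem}

We prove this by putting every cover in a normal form and solving two congruences per edge. The normal form also shows that two covers with the same dilation datum differ by a twist with a free cover.

\subsection*{Realizability by counting}

The monodromy data mentioned above form the \emph{extended homology group} $H_1^{\ext}(\Ga,\frakA)$, and each of its classes has an associated dilation datum. The tropicalization of an algebraic cover always satisfies a local Riemann--Hurwitz condition, and tropical covers with this property are called \emph{unramified}. The second main result of~\cite{LUZ} says which of them are tropicalizations.

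\begin{maintheorem}[Theorem~\ref{thm:realizability}]\label{main:B}
Let $k$ be an algebraically closed field in which $N$ is invertible, and let $\phi\colon\Ga'\to\Ga$ be an unramified harmonic $\frakA$-cover of tropical curves. Then $\phi$ is realizable over a non-Archimedean field with residue field $k$ exactly when some class in $H_1^{\ext}(\Ga,\frakA)$ gives rise to its dilation datum. The same criterion decides whether an unramified harmonic $\frakA$-cover of weighted graphs is dual to an admissible cover over $k$.
\end{maintheorem}

The difficulty lies in producing the algebraic cover. In~\cite{LUZ} this takes three steps. Covers of the components of a nodal curve are obtained from Grothendieck's presentation of the prime-to-$p$ fundamental group. These are glued to an admissible cover. The result is then deformed to a cover of smooth curves, using the smoothness of the moduli stack of admissible covers~\cite{ACV}.

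Our proof uses none of these steps, and it moves covers only from the generic fiber to the special fiber. Fix a curve $X$ with tropicalization $\Ga$. Taking monodromy data is a homomorphism from the group of $\frakA$-covers of $X$ to $H_1^{\ext}(\Ga,\frakA)$. Its kernel embeds in the group of free covers of $\Ga$, because a connected curve has a connected reduction. By~\eqref{eq:intro}, the homomorphism must be onto and the embedding must be a bijection. So every monodromy datum occurs and every twist is algebraic, and Theorem~\ref{main:B} follows from Theorem~\ref{main:A}.

Apart from Kummer theory and the connectedness just mentioned, we need two facts that are already implicit in the statement. One is the existence of $X$, which is the case $\frakA=0$ of Theorem~\ref{main:B}. The other is stable reduction for covers, by which tropicalization is defined. No result of~\cite{LUZ} and no lifting theorem for covers is used.

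\subsection*{Earlier and related works}

Theorems~\ref{main:A} and~\ref{main:B} and the notions in them are due to~\cite{LUZ}, and our proof of necessity in Theorem~\ref{main:B} is theirs, with Kummer theory in place of Grothendieck's theorem. The normal form in Section~\ref{sec:classification} is the voltage graph construction~\cite{GT}, adapted to dilation as in~\cite{LUZ} and~\cite{VZ}.

Tame covers with arbitrary Galois group can be lifted by patching; see Sa\"{\i}di~\cite{Saidi97} and Amini, Baker, Brugall\'e, and Rabinoff~\cite{ABBR}. Helminck~\cite{Helminck} builds on~\cite{ABBR} to obtain an equivalence of categories, which gives another route to Theorem~\ref{main:B}, also over a prescribed curve. Jensen and Len~\cite{JL} treat double covers of a prescribed curve. They use the uniformization of the Jacobian~\cite{BR} to lift torsion points, and the correspondence theorem of~\cite{CMR} to count lifts of covers.

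The exact sequence in Proposition~\ref{prop:count} is not new. It is a form of Grothendieck's filtration on the torsion of a semistable Jacobian~\cite{SGA7}, whose interpretation by covers is given in~\cite{Helminck}. The relation between abelian covers and flows on the dual graph goes back to van der Put~\cite{vdP} and Sa\"{\i}di~\cite{Saidi96}. The numerology of~\eqref{eq:intro} is familiar from the study of roots of line bundles on nodal and twisted curves by Caporaso, Casagrande, and Cornalba~\cite{CCC} and by Chiodo~\cite{Chiodo}. Our contribution is to let this count, together with twisting, replace the construction of algebraic covers.

\section{Graphs, tropical curves, and their abelian covers}\label{sec:definitions}

This section fixes terminology, which follows~\cite{LUZ}. Throughout, $\frakA$ is a finite abelian group of order $N$. The base of a cover is connected, but its source need not be.

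\subsection{Graphs and tropical curves}

A \emph{graph} $G$ has finite sets $V$ of vertices and $H$ of half-edges, a root map $r\colon H\to V$, and an involution of $H$. The orbits of size two form the set $E$ of \emph{edges}, and the fixed points form the set $L$ of \emph{legs}. We orient each edge $e$ and write $s(e)$ and $t(e)$ for its source and target. We put $b=|E|-|V|+1$.

Assigning positive lengths $\ell(e)$ to the edges, and infinite length to the legs, turns $G$ into a \emph{metric graph} $\Ga$ with \emph{model} $G$. A \emph{weighted graph} carries a function $g\colon V\to\ZZ_{\geq0}$, and the corresponding weighted metric graph is a \emph{tropical curve}. Vertices created by subdivision have weight zero. We write $\chi(v)=2-2g(v)-|r^{-1}(v)|$, and call $G$ \emph{stable} if $\chi(v)<0$ for all $v$.

\subsection{Harmonic covers}

A \emph{harmonic $\frakA$-cover} $f\colon G'\to G$ is a graph $G'$ with an $\frakA$-action that flips no edge, together with an identification $G'/\frakA=G$. The degree of $f$ at a vertex, edge, or leg of $G'$ is the order of its stabilizer. In other words, a cover consists of transitive $\frakA$-sets $G'_x$, for $x\in V\cup E\cup L$, and equivariant root maps
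\[
G'_e\to G'_{s(e)},\qquad G'_e\to G'_{t(e)},\qquad G'_l\to G'_{r(l)}.
\]
Isomorphisms of covers are equivariant and lie over the identity of $G$.

All points of $G'_x$ have the same stabilizer $D(x)$. For a half-edge $h$, we let $D(h)$ be the group of its edge or leg, so that $D(h)\subseteq D(r(h))$. Any family $D$ of subgroups satisfying these inclusions is called a \emph{dilation datum}. A cover is \emph{free} if $D=0$.

A harmonic $\frakA$-cover $\phi\colon\Ga'\to\Ga$ of metric graphs is obtained from a cover $f$ of some model of $\Ga$, by giving the edges above $e$ the length $\ell(e)/|D(e)|$. We call $f$ a \emph{model} of $\phi$. If $D$ is defined on the model $G$, then every cover of $\Ga$ with dilation datum $D$ has a model over $G$. Indeed, it has one over a subdivision of $G$. At a new vertex both root maps are bijective, so the vertex can be erased.

A cover of weighted graphs or tropical curves is \emph{unramified} if $\chi(v')=|D(v)|\,\chi(v)$ for every vertex $v'$ above a vertex $v$. For such a cover, the weights and lengths on $G'$ are determined by $D$ and by the weights and lengths on $G$.

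\section{Classification and twisting}\label{sec:classification}

Here we prove Theorem~\ref{main:A}, in which weights play no role. Let $D$ be a dilation datum on $G$. Put $C(e)=D(s(e))+D(t(e))$, and define a subgroup of $\frakA^E$ by
\[
B_D=\big\{(c_{t(e)}-c_{s(e)}+d_e)_{e\in E}\ :\ c\in\frakA^V,\ d_e\in C(e)\big\}.
\]

The \emph{codilation sheaf} $\frakA_D$ is defined using a model $G$ of $\Ga$ without loops or multiple edges. Its stalk is $\frakA/D(v)$ at a vertex $v$ and along the legs rooted at $v$. It is constant with stalk $\frakA/C(e)$ on each open edge $e$, and its restriction maps are the projections. Every $\frakA_D$-torsor is trivial on the open star of a vertex, since a germ of a section at the vertex extends along the adjacent intervals. Distinct stars meet only along open edges, so \v{C}ech cohomology gives
\begin{equation}\label{eq:cech}
H^1(\Ga,\frakA_D)=\frakA^E/B_D.
\end{equation}

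For any graph $G$ and any $a\in\frakA^E$, let $G(D,a)$ be the cover with fibers $\frakA/D(x)$ in which the target map of each edge $e$ is $\alpha\mapsto\alpha+a_e$, and all other root maps are the projections.

\begin{theorem}\label{thm:classification}
Every harmonic $\frakA$-cover of $G$ with dilation datum $D$ is isomorphic to some $G(D,a)$, and $G(D,a)\simeq G(D,a')$ if and only if $a'-a\in B_D$. Hence the harmonic $\frakA$-covers of $\Ga$ with dilation datum $D$ are classified by $H^1(\Ga,\frakA_D)$.
\end{theorem}

\begin{proof}
Given a cover $G'$, pick a point in the fiber over each vertex. The root maps are surjective, being equivariant maps of transitive sets. So over each edge or leg we can pick a point that maps to the chosen point over its source or root. These points identify each $G'_x$ with $\frakA/D(x)$, and $G'$ with some $G(D,a)$.

An isomorphism $G(D,a)\to G(D,a')$ translates each fiber by some $c_x\in\frakA$ and commutes with the root maps. For a leg $l$ we can always take $c_l=c_{r(l)}$. For an edge $e$, the conditions are
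\[
c_e-c_{s(e)}\in D(s(e))\qquad\text{and}\qquad c_e+a'_e-a_e-c_{t(e)}\in D(t(e)).
\]
They can be solved for $c_e$ precisely when $a'_e-a_e\in c_{t(e)}-c_{s(e)}+C(e)$. The last assertion now follows from~\eqref{eq:cech}.
\end{proof}

The bijection does not depend on the choices in the proof, because $a$ is a cocycle for the $\frakA_D$-torsor with stalks $G'_v$ and $G'_e/C(e)$.

For $\frakA$-sets $P$ and $Q$, let $P\otimes Q$ be the quotient of $P\times Q$ by the relations $(\alpha p,q)\sim(p,\alpha q)$. Applying this fiber by fiber, we can \emph{twist} any cover of $G$ by a free cover. Addition in $\frakA$ gives an isomorphism $G(0,a)\otimes G(D,a')\simeq G(D,a+a')$, so the theorem has the following consequence.

\begin{corollary}\label{cor:transitive}
Under $\otimes$, the free covers of $G$ form the group $H^1(G,\frakA)=\frakA^E/B_0$, of order $N^b$. For every $D$, this group acts transitively on the isomorphism classes of covers with dilation datum $D$.
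\end{corollary}

\section{Algebraic covers and their tropicalization}\label{sec:algebraic}

This section collects the algebraic input. For a connected scheme $Z$, we write $H^1(Z,\frakA)=\Hom(\pi_1(Z),\frakA)$ for the group of principal $\frakA$-bundles on $Z$, with the contracted product $\otimes$ as group law. The stabilizer of a connected component of a bundle is the image of the corresponding homomorphism.

\subsection{Covers of a smooth curve}

Let $Y$ be a smooth connected projective curve of genus $g$ over an algebraically closed field in which $N$ is invertible, and let $S\subset Y$ be finite. Fix a primitive $N$-th root of unity $\zeta$. A principal $\frakA$-bundle on $Y\setminus S$ completes to a ramified cover of $Y$. The stabilizer of a point $p'$ above $p\in S$ is cyclic, say of order $d$. Its generator that acts by $\zeta^{N/d}$ on the cotangent line at $p'$ is the \emph{local monodromy} $\eta(p)$. Equivalently, $\eta(p)$ is the image in $\frakA$ of the standard generator $\gamma_p$ of tame inertia at $p$.

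\begin{lemma}\label{lem:kummer}
There is an isomorphism of groups
\[
(\eta,\xi)\colon H^1(Y\setminus S,\frakA)\longrightarrow\Big\{\eta\in\frakA^S:\sum_{p\in S}\eta(p)=0\Big\}\oplus\frakA^{2g},
\]
whose first component is the local monodromy, such that the stabilizer of a component of a bundle is generated by the entries of its $\eta$ and $\xi$.
\end{lemma}

\begin{proof}
Put $\Lambda=\ZZ/N\ZZ$, and let $\Pi$ be the largest abelian quotient of $\pi_1(Y\setminus S)$ killed by $N$. By Kummer theory, $\Hom(\Pi,\Lambda)$ is the group $M$ of nonzero rational functions $u$ with $N\mid\ord_p u$ for all $p\notin S$, taken modulo $N$-th powers. Here $u$ corresponds to the cover $z^N=u$, whose local monodromy at $p$ is $\ord_p u$ modulo $N$.

Recall that $\Pic^0(Y)$ is divisible and that its $N$-torsion subgroup is isomorphic to $\Lambda^{2g}$~\cite[\S6]{Mumford}. Consider the map $(\ord_p)_{p\in S}\colon M\to\Lambda^S$. Its kernel is identified with this torsion subgroup by $u\mapsto\frac1N\divi u$. Its image consists of all tuples with sum zero. Indeed, such a tuple lifts to a divisor $\Delta$ of degree zero supported on $S$, and by divisibility $\Delta-N\Delta'$ is principal for some divisor $\Delta'$.

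The image is a free $\Lambda$-module, so $M$ is the direct sum of kernel and image. Dually, $\Pi$ is the direct sum of $\Lambda^{2g}$ and the $\Lambda$-module generated by the $\gamma_p$ with the single relation $\sum\gamma_p=0$. To a homomorphism $\Pi\to\frakA$ we assign its values $\eta$ on the $\gamma_p$ and its values $\xi$ on a basis of $\Lambda^{2g}$. These values generate its image.
\end{proof}

\subsection{Admissible covers}\label{sec:admissible}

From now on, $k$ is an algebraically closed field in which $N$ is invertible. Let $\calX$ be a marked nodal curve over $k$, or a family of such curves over the valuation ring of a non-Archimedean field with residue field $k$. An \emph{admissible $\frakA$-cover} is a finite morphism $\calX'\to\calX$ of nodal curves, with an $\frakA$-action on $\calX'$ over $\calX$, that is a principal bundle away from the nodes and markings of $\calX$. At the remaining points of $\calX'$ it has the following \'etale-local form, where the stabilizer is cyclic of order $d$ and $\omega$ runs over the $d$-th roots of unity.
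\begin{itemize}
\item Above a marking, the map is $x=(x')^d$, and the stabilizer acts by $x'\mapsto\omega x'$.
\item Above a node, the map sends $x'y'=\tau$ to $xy=\tau^d$ by $x=(x')^d$ and $y=(y')^d$, and the stabilizer acts by $(x',y')\mapsto(\omega x',\omega^{-1}y')$.
\end{itemize}
We mark $\calX'$ by the preimages of the markings of $\calX$.

The dual graphs of the special fibers, weighted by the geometric genera, form the \emph{dual cover} $G'\to G$. It is a harmonic $\frakA$-cover, and it is unramified by the Riemann--Hurwitz formula. In particular, both curves are stable exactly when $G$ is stable. If the generic fiber is smooth, we give a node $xy=\tau$ the length $\val(\tau)$. The resulting cover of tropical curves is the \emph{tropicalization} of the generic fiber.

\begin{definition}
A cover of weighted graphs is \emph{realizable over $k$} if it is the dual cover of an admissible $\frakA$-cover over $k$. A cover of tropical curves is \emph{realizable over $k$} if it is the tropicalization of an $\frakA$-cover of smooth curves over a non-Archimedean field with residue field $k$.
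\end{definition}

The curves in~\cite{LUZ} are required to be stable. Allowing all nodal curves only adds cases; see Remark~\ref{rem:comparison}.

Let $K$ be a complete algebraically closed non-Archimedean field with valuation ring $R$ and residue field $k$. We use three standard facts.
\begin{enumerate}[(F1)]
\item Every stable weighted graph with edge lengths in $\val(K^*)$ is the dual graph, with these lengths, of a stable marked curve $\calX$ over $R$ with smooth generic fiber~\cite[Theorem~3.24]{ABBR}.
\item For such a curve $\calX$, every $\frakA$-cover of the generic fiber that is \'etale away from the markings extends to a unique admissible $\frakA$-cover of $\calX$. This is stable reduction for covers~\cite[\S\S2 and~4.3]{ACV}; the source of the extension is the stable model of the marked covering curve.
\item The two fibers of a proper flat family of nodal curves over $R$ have the same number of connected components. This is a form of Zariski's connectedness theorem~\cite[Tag~0E0N]{Stacks}.
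\end{enumerate}

\section{The realizability criterion}\label{sec:realizability}

We now attach a monodromy datum to every algebraic cover, and show by counting that all monodromy data and all twists occur.

\subsection{Monodromy data}

Let $G$ be a weighted graph with $n$ legs, and put $m=\max(n-1,0)$. A \emph{flow} is a map $\eta\colon H\to\frakA$ whose values sum to zero over the two halves of each edge, and over the half-edges rooted at each vertex. The flows form a group $H_1(G,\frakA)$.

\begin{definition}
The \emph{extended homology group} is
\[
H_1^{\ext}(G,\frakA)=H_1(G,\frakA)\oplus\bigoplus_{v\in V}\frakA^{2g(v)}.
\]
In the dilation datum \emph{associated} to a class $(\eta,\xi)$, the group $D(h)$ is generated by $\eta(h)$, and the group $D(v)$ is generated by the entries of $\xi(v)$ and the $\eta(h)$ with $r(h)=v$.
\end{definition}

A flow extends uniquely to any subdivision of $G$, and this is compatible with associated dilation data. Hence these notions depend only on the tropical curve $\Ga$, and we also write $H_1^{\ext}(\Ga,\frakA)$. A flow is determined by its values on the legs and on the $b$ edges outside a spanning tree. The only constraint is that the values on the legs sum to zero, so
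\begin{equation}\label{eq:order}
\big|H_1^{\ext}(G,\frakA)\big|=N^{b+m+2\sum_v g(v)}.
\end{equation}

Let $X_0$ be a marked nodal curve over $k$ with dual graph $G$. Let $X_v$ be the normalization of the component $v$, and let $X_v^*\subseteq X_v$ be the complement of the points corresponding to half-edges. For each $X_v^*$, fix an isomorphism as in Lemma~\ref{lem:kummer}, using the same $\zeta$ for all $v$. An admissible $\frakA$-cover of $X_0$ restricts to a bundle on each $X_v^*$. It therefore determines elements $\eta(h)\in\frakA$ and $\xi(v)\in\frakA^{2g(v)}$, which form its \emph{monodromy datum}.

\begin{lemma}\label{lem:necessary}
The monodromy datum of an admissible $\frakA$-cover lies in $H_1^{\ext}(G,\frakA)$, and the associated dilation datum is that of the dual cover.
\end{lemma}

\begin{proof}
The stabilizer of a node acts on the two branches by inverse characters, so $\eta$ sums to zero on each edge. By definition, $\eta(h)$ generates the stabilizer of a node or marking above $h$. Lemma~\ref{lem:kummer} gives both the relation at a vertex $v$ and the stabilizer of a component above $v$.
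\end{proof}

\subsection{The count}\label{sec:count}

Let $K$ and $R$ be as in Section~\ref{sec:admissible}. Let $\calX$ be a stable marked curve over $R$ with smooth generic fiber $X$ and dual graph $G$, and let $X^*\subseteq X$ be the complement of the markings. By (F2), a bundle $Q\in H^1(X^*,\frakA)$ extends to an admissible cover $\calQ\to\calX$. We write $\trop(Q)$ for its dual cover, and $\mon(Q)\in H_1^{\ext}(G,\frakA)$ for the monodromy datum of its special fiber. By Lemma~\ref{lem:necessary}, we have $\mon(Q)=0$ if and only if $\trop(Q)$ is free.

\begin{lemma}\label{lem:twist}
The map $\mon$ is a homomorphism. If $\mon(P)=0$, then for every $Q$ we have
\[
\trop(P\otimes Q)\simeq\trop(P)\otimes\trop(Q).
\]
\end{lemma}

\begin{proof}
Let $\calX^*\subseteq\calX$ be the complement of the nodes and markings. The restriction map $H^1(\calX^*,\frakA)\to H^1(X^*,\frakA)$ is surjective by (F2). It is injective because $\calX^*$ is smooth over $R$, hence normal, so that a section of a bundle over $X^*$ extends to $\calX^*$. The map $\mon$ is the inverse of this isomorphism, followed by restriction to the $X_v^*$ and by the isomorphisms of Lemma~\ref{lem:kummer}. It is therefore a homomorphism.

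If $\mon(P)=0$, then all stabilizers of the extension $\calP$ of $P$ are trivial, so $\calP$ is a principal bundle over all of $\calX$. The contracted product $\calP\otimes\calQ$ is then \'etale-locally isomorphic to $\calQ$. Hence it is admissible, and it is the extension of $P\otimes Q$. The pullback of $\calP$ to $X_v$ is a disjoint union of copies of $X_v$ indexed by $\trop(P)_v$. So the components of the special fiber of $\calP\otimes\calQ$ above $v$ form the set $\trop(P)_v\otimes\trop(Q)_v$. Likewise, the points above a node or marking $x$ form the set $\trop(P)_x\otimes\trop(Q)_x$, and the root maps are induced by those of the two factors.
\end{proof}

\begin{proposition}\label{prop:count}
The map $\mon$ is surjective, and $\trop$ maps its kernel isomorphically onto the group of free covers of $G$. In other words, there is an exact sequence
\[
0\longrightarrow H^1(G,\frakA)\longrightarrow H^1(X^*,\frakA)\xrightarrow{\ \mon\ }H_1^{\ext}(G,\frakA)\longrightarrow0.
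\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:twist}, the map $\trop\colon\ker(\mon)\to H^1(G,\frakA)$ is a homomorphism. If $\trop(P)$ is the trivial cover, then the special fiber of $\calP$ has $N$ connected components. By (F3) so does the generic fiber, and $P$ is trivial. Thus $\ker(\mon)$ embeds in $H^1(G,\frakA)$, which has order $N^b$.

The curve $X$ has genus $b+\sum_v g(v)$ and $n$ markings. Applying Lemma~\ref{lem:kummer} to $X$ and using~\eqref{eq:order}, we get
\[
N^{2b+2\sum_v g(v)+m}=\big|H^1(X^*,\frakA)\big|=\big|\ker(\mon)\big|\cdot\big|\mathrm{im}(\mon)\big|\leq N^b\cdot N^{b+m+2\sum_v g(v)}.
\]
The two ends are equal, so both the kernel and the image are as large as possible.
\end{proof}

\subsection{From the count to realizability}

\begin{theorem}\label{thm:realizability}
Let $k$ be an algebraically closed field in which $N$ is invertible. Let $\phi\colon\Ga'\to\Ga$ be an unramified harmonic $\frakA$-cover of tropical curves, with a model $f\colon G'\to G$ and dilation datum $D$. The following are equivalent.
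\begin{enumerate}[\rm(a)]
\item The cover $\phi$ is realizable over $k$.
\item The cover $f$ is realizable over $k$.
\item The datum $D$ is associated to a class in $H_1^{\ext}(G,\frakA)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:necessary} shows that (b) implies (c). If (a) holds, then passing to the special fiber gives (b) for some model. This implies (c), which does not depend on the model.

Now let $D$ be associated to $(\eta,\xi)$, and suppose first that $G$ is stable. Let $K=k((\tau^{\RR}))$ be the field of Hahn series, which is complete and algebraically closed with value group $\RR$. By (F1), there is a curve $\calX$ with dual graph $G$ and the edge lengths of $\Ga$. By Proposition~\ref{prop:count}, there is a bundle $Q$ with $\mon(Q)=(\eta,\xi)$. Then $\trop(Q)$ has dilation datum $D$, so by Corollary~\ref{cor:transitive} the cover $f$ is a twist of $\trop(Q)$ by a free cover. By Proposition~\ref{prop:count} again, this free cover is $\trop(P)$ for some $P\in\ker(\mon)$. Lemma~\ref{lem:twist} now gives
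\[
f\simeq\trop(P)\otimes\trop(Q)\simeq\trop(P\otimes Q).
\]
Both $f$ and $\trop(P\otimes Q)$ are unramified, so this isomorphism preserves weights and lengths. Thus the generic fiber of $\calP\otimes\calQ$ realizes $\phi$, and its special fiber realizes $f$.

If $G$ is not stable, make it stable by adding legs $l$, and put $\eta(l)=0$. Extend $f$ by taking $G'_l=\frakA$ with any equivariant root map. A new leg at $v$ lowers $\chi(v)$ by $1$ and $\chi(v')$ by $|D(v)|$, so the cover stays unramified, and (c) still holds. Realize this cover, and forget the new markings, along which the realization is \'etale.
\end{proof}

\begin{remark}\label{rem:comparison}
Every cover of weighted graphs is a model of a cover of tropical curves, so the theorem contains both parts of~\cite[Theorem~4.4]{LUZ}. If $\Ga$ has a stable model and (c) holds, then $D$ is defined on that model. We may then take $G$ to be stable, and the curves produced by the proof are stable, as required in~\cite{LUZ}.
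\end{remark}

\section{The number of lifts and covers of prime degree}

The proof of Theorem~\ref{thm:realizability} applies to any curve $\calX$ as in Section~\ref{sec:count}, and it also counts the lifts. Fix such a curve, with dual graph $G$ and tropicalization $\Ga$. Let $\nu(D)$ be the number of classes in $H_1^{\ext}(G,\frakA)$ whose associated dilation datum is $D$.

\begin{corollary}\label{cor:lifts}
An unramified harmonic $\frakA$-cover of $G$ with dilation datum $D$ is isomorphic to $\trop(Q)$ for exactly
\[
\frac{\nu(D)\,N^b}{|H^1(\Ga,\frakA_D)|}
\]
classes $Q\in H^1(X^*,\frakA)$.
\end{corollary}

\begin{proof}
The bundles whose dual cover has dilation datum $D$ form $\nu(D)$ cosets of $\ker(\mon)\simeq H^1(G,\frakA)$. By Lemma~\ref{lem:twist}, the map $\trop$ is equivariant on each coset. Its target is a transitive $H^1(G,\frakA)$-set with $|H^1(\Ga,\frakA_D)|$ elements, so all its fibers have the same size.
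\end{proof}

\begin{example}
Suppose that $G$ has no legs and that all weights vanish, so that $X$ has genus $g=b$. Let $\frakA=\ZZ/p\ZZ$ with $p$ prime.

If $p=2$, a flow is determined by its support $\gamma$, so $\nu(D)=1$ for the associated datum $D$. The group $\frakA^E/B_D$ has order $2^h$, where $h$ is the first Betti number of $\Ga\setminus\gamma$. Each cover with this datum therefore has $2^{g-h}$ lifts, which recovers~\cite[Lemma~5.9]{JL}.

For any $p$, let $D$ be equal to $\frakA$ everywhere. Then $H^1(\Ga,\frakA_D)=0$, and $\nu(D)$ is the number of nowhere-zero $\ZZ/p\ZZ$-flows on $G$. Hence $X$ has exactly $p^g\nu(D)$ covers whose tropicalization is dilated everywhere. This is a quantitative form of the connection with nowhere-zero flows found in~\cite[\S5]{LUZ}.
\end{example}

\end{document}
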